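\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\PP{\mathbb P^2}
\def\bA{\mathbf A}
\def\DG#1{\mathbb D_{#1}}
\def\CC{\mathcal C}
\def\CP{\mathcal P}
\def\CZ{\mathcal Z}
\let\sminus\smallsetminus
\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon

\begin{document}

\title[Plane curves with a large dihedral quotient]{Plane curves with a large dihedral quotient and their fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the irreducible plane curves of degree $2m$ with simple
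singularities whose fundamental group has a dihedral quotient
$\DG{2p}$, where $p\ge C_0m^2/\log m$ is a prime. They are pull-backs
of a single series of curves with three singular points. If the set of
singularities is $k\bA_{p-1}$, with $k=3$ or $k\le c_0\log m$, the
group is $\Z_p\rtimes\Z_{2m}$. The case $m=3$ is a theorem of
Degtyarev and Oka.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
Throughout the paper, $p\ge5$ is a prime. A \emph{$\DG{2p}$-curve} is
an irreducible complex curve $B\subset\PP$ of degree $2m\ge6$, with
simple singularities only, whose group $\pi_1(\PP\sminus B)$ maps onto
the dihedral group $\DG{2p}$ of order~$2p$.

For sextics one has $p=5$ or~$7$, see~\cite{D1}. Degtyarev and
Oka~\cite{DO} proved that a $\DG{14}$-sextic with the set of
singularities $3\bA_6$ has group $\DG{14}\times\Z_3$. The only other
$\DG{14}$-sextic, with the singularities $3\bA_6\oplus\bA_1$, has the
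same group~\cite{D3}. The $\DG{10}$-sextics are treated in~\cite{D2},
and the groups of irreducible sextics are surveyed in~\cite{AD}. These
results depend on a classification obtained from $K3$-surfaces, which
is specific to degree six. In higher degrees, series of examples with
finite groups are known, notably those of Shimada~\cite{Sh}.

We show that in higher degrees, too, a large dihedral quotient forces
the shape of the curve. Put
$$
q_n=n^2-n+1,\qquad G_{q,m}=\Z_q\rtimes\Z_{2m},
$$
where the generator of $\Z_{2m}$ acts by inversion. For $m$ odd,
$G_{q,m}=\DG{2q}\times\Z_m$.

\begin{theorem}\label{th.main}
There is an absolute constant $c_0>0$ with the following property. Let
$B$ be a $\DG{2p}$-curve of degree $2m$ with the set of singularities
$k\bA_{p-1}$, where $k\le\max\{3,c_0\log m\}$. Then $k=3e^2$, $m=en$,
and $p=q_n$ for some integers $e$,~$n$, and
$$
\pi_1(\PP\sminus B)\cong G_{p,m}.
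$$
\end{theorem}

The theorem of~\cite{DO} is the case $m=k=3$. In the next statement,
the set of singularities is not prescribed.

\begin{theorem}\label{th.second}
There are absolute constants $m_0$ and $C_0$ such that the following
holds.
\begin{enumerate}
\item Let $B$ be a $\DG{2p}$-curve of degree~$2m$. Assume that
$4p>3m^2-3m+5$, or that $4p\ge m^2$ and $m\ge m_0$. Then $p\mid q_m$
and $\pi_1(\PP\sminus B)\cong G_{q_m,m}$. For each $m\ge4$, such a
curve is unique up to projective transformation.
\item If $p\ge C_0m^2/\log m$, then a $\DG{2p}$-curve of degree $2m$
exists if and only if $p\mid q_n$ for some divisor $n$ of~$m$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{proof.main}. They follow from
an explicit description of the curves, given by
Theorems~\ref{th.three} and~\ref{th.large}.

\begin{remark}
Some bounds on $k$ and $p$ are necessary. A generic curve
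$f_p^2+f_2^p=0$, $\deg f_i=i$, has $p=m$, $k=2m$, and infinite group
$\Z_2*\Z_p$, see~\cite{Oka}. Two questions are left open. We do not
know whether the hypothesis $p\ge C_0m^2/\log m$ can be relaxed to
$p\ge C_0m$. Also, for $C_0m^2/\log m\le p<m^2/4$ we describe all the
curves, but we compute the group only for those whose singularities
are the same as for a generic member of their family.
\end{remark}

\subsection{Contents of the paper}
Section~\ref{S.class} contains the classification, which is the main
new ingredient. A dihedral covering gives torsion divisor classes on
the double plane, and hence rank two bundles on~$\PP$; for this
correspondence see Tokunaga~\cite{T} and Catanese--Perroni~\cite{CP}.
Many of these bundles are unstable, and their sections produce curves
of small degree in high contact with~$B$. These curves generalize the
three conics used in~\cite{D1,DO}. The relations between them span a
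normed plane. The bound on the total Milnor number of $B$ forces the
unit circle of the dual plane to have the least possible length, so
that it is a hexagon. The equation of $B$ is then read from the
hexagon.

The groups are computed in Section~\ref{S.group}. We start from a conic
with three tangent lines, as was done for Kummer coverings by
Cogolludo~\cite{Co} and for weighted Cremona transformations by Artal,
Cogolludo, and Mart\'\i n-Morales~\cite{ACM}.

\section{The classification}\label{S.class}

\subsection{Statements}
Subscripts $1,2,3$ are taken modulo~$3$. Let
$$
\Phi(a_1,a_2,a_3)=a_1^2+a_2^2+a_3^2-2a_1a_2-2a_2a_3-2a_3a_1 .
$$
For $n\ge3$, let $B_n$ be the curve of degree $2n$ given by
\begin{equation}\label{eq.Bn}
\Phi(a_1,a_2,a_3)=0,\qquad a_i=x_i^{n-1}x_{i-1}.
\end{equation}
Up to the order of the coordinates, $B_3$ is the member $t=0$ of the
family in~\cite{DO}. For $n=2$, the same formula gives Zariski's three
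cuspidal quartic.

\begin{lemma}\label{lem.sing}
The curve $B_n$ is irreducible. Its singular points are the three
coordinate vertices, each of type $\bA_{q_n-1}$.
\end{lemma}

\begin{proof}
The monomial map in~\eqref{eq.Bn} is unramified on the torus
$x_1x_2x_3\ne0$, so $B_n$ is smooth there. The coordinate lines meet
$B_n$ at the vertices only. In the chart $(x:1:y)$, the equation is
$\xi^2=4x^{n-1}y^n$, where $\xi=x-y^{n-1}-x^{n-1}y$. In the local
coordinates $(\xi,y)$, its principal part is $\xi^2-4y^{q_n}$. Since
$q_n$ is odd, all singular points are unibranch, and $B_n$ is
irreducible.
\end{proof}

\begin{theorem}\label{th.three}
Let $B$ be a $\DG{2p}$-curve of degree~$2m$. Assume that its set of
singularities is $k\bA_{p-1}$ with $k\le3$, or that $4p>3m^2-3m+5$.
Then $p=q_m$. If $m\ge4$, then $B$ is projectively equivalent to~$B_m$.
\end{theorem}

\begin{theorem}\label{th.large}
There is an absolute constant $C_0$ such that any $\DG{2p}$-curve of
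degree $2m$ with $p\ge C_0m^2/\log m$ has the form $\varphi^*B_n$.
Here $m=en$, $p\mid q_n$, and $\varphi\colon\PP\to\PP$ is a morphism
given by three forms of degree~$e$.
\end{theorem}

Theorem~\ref{th.three} is proved in Section~\ref{proof.three}, and
Theorem~\ref{th.large} in Sections~\ref{s.plane}--\ref{proof.large}.

\subsection{The double plane}
Fix a $\DG{2p}$-curve $B=\{F=0\}$. Let $\rho\colon X\to\PP$ be the
double covering $w^2=F$, with deck translation~$\sigma$ and
ramification curve~$R$. Let $h$ be the pull-back of a line, so that
$h^2=2$ and $R\sim mh$. The surface $X$ has rational double points, and
we use the $\Q$-valued intersection numbers of Weil divisors. The
minimal resolution of $X$ has $h^{1,1}=3m^2-3m+2$. Hence the total
Milnor number of $B$ satisfies
\begin{equation}\label{eq.mu}
\mu\le3m^2-3m+1,
\end{equation}
see~\cite{P}.

The meridians of $B$ map to reflections in~$\DG{2p}$. Thus the smooth
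part of $X$ has a connected unramified $\Z_p$-covering, which gives a
subgroup $K\cong\Z_p$ of the divisor class group of~$X$. Since
$D+\sigma D=\rho^*\rho_*D$, the involution acts on $K$ as~$-1$. A
singular point $P$ is called \emph{essential} if $K$ has nontrivial
image in the local class group at~$P$. As $p\ge5$, such a point is of
type $\bA_{N_P-1}$ with $p\mid N_P$. Below, $P$ always runs over the
essential points.

Let $\tilde X$ be the minimal resolution of the essential points only;
a tilde denotes the proper transform. Number the exceptional curves
$E_a$ over $P$ consecutively by the nonzero residues modulo $N=N_P$,
represented by integers $-N/2<a\le N/2$. Then $\sigma E_a=E_{-a}$. For
an effective divisor~$D$, put
$$
D_a=\tilde D\cdot E_a,\qquad c_P(D)=\sum_a|a|D_a .
$$
We call $c_P(D)$ the \emph{contact} of $D$ at~$P$, and the integers $a$
with $D_a>0$ its \emph{indices}. The local class of $D$ is
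$\sum aD_a\bmod N$. The inverse Cartan matrix of $\bA_{N-1}$ has
entries $\min(a,b)-ab/N$, $0<a,b<N$. In our numbering, this gives
\begin{equation}\label{eq.int}
D\cdot D'=\tilde D\cdot\tilde D'
 +\sum_P\frac{c_P(D)c_P(D')}{N_P}
 +\sum_P\sum_{ab>0}D_aD'_b\Bigl(\min(|a|,|b|)-\frac{2ab}{N_P}\Bigr).
\end{equation}
If $D$ and $D'$ have no common components, all terms are nonnegative.

One has $R_{N/2}=2$ for $N$ even and $R_{\pm(N-1)/2}=1$ for $N$ odd,
the other numbers $R_a$ being zero. Therefore,
\begin{equation}\label{eq.R}
m\,(D\cdot h)=\tilde D\cdot\tilde R+\sum_Pc_P(D).
\end{equation}
If $D$ has no common components with $D'+\sigma D'$, then $P$
contributes at least $\sum_{a,b}D_aD'_b\min(|a|,|b|)$ to
$D\cdot(D'+\sigma D')$. Hence,
\begin{equation}\label{eq.Bezout}
\sum_P\min\{c_P(D),c_P(D')\}\le(D\cdot h)(D'\cdot h).
\end{equation}

An effective divisor $D$ is called \emph{admissible} if its class lies
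in $K+\Z h$ and it has no common components with~$\sigma D$. In this
case, $\tilde D$ is Cartier, and each component $C$ of $D$ maps
birationally onto a plane curve of degree $\delta_C:=C\cdot h$.

\begin{lemma}\label{lem.comp}
For each component $C$ of an admissible divisor $D\sim\kappa+dh$,
$\kappa\in K$, one has
$$
\tilde C\cdot\tilde R+\sum_P\frac{c_P(C)c_P(D)}{N_P}\le d\,\delta_C .
$$
\end{lemma}

\begin{proof}
Let $f$ be a local equation of $\tilde D$ at a point of~$\tilde R$.
Then $\sigma^*f-f$ vanishes on~$\tilde R$, and on $\tilde C$ it
coincides with~$\sigma^*f$. Thus
$\tilde C\cdot\sigma\tilde D\ge\tilde C\cdot\tilde R$. Now
apply~\eqref{eq.int} to $C\cdot\sigma D=d\,\delta_C$.
\end{proof}

\subsection{Divisors of small degree}
For $\kappa\in K$, represent its local class at $P$ by an integer $a_P$
with $|a_P|<N_P/2$, and put
$$
u=u(\kappa)=\sum_P|a_P|,\qquad v=v(\kappa)=\sum_Pa_P^2/N_P .
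$$

\begin{lemma}\label{lem.unstable}
Let $\kappa\ne0$. Then $u-v$ is an even integer. If $u-v<m^2/2$, there
is an admissible divisor $D\sim\kappa+dh$ such that
$$
0<d<m/2,\qquad 2d(m-d)\le u-v,\qquad u\le\sum_Pc_P(D)\le2md .
$$
\end{lemma}

\begin{proof}
The sheaf $\mathcal E=\rho_*\mathcal O_X(\kappa)$ is reflexive, hence
locally free. It has rank two and $c_1=-m$, as does
$\rho_*\mathcal O_X=\mathcal O\oplus\mathcal O(-m)$. Since $\kappa$ is
numerically trivial, the Riemann--Roch formula for surfaces with
rational double points~\cite[\S9]{Reid} reads
$$
\chi(\mathcal O_X(\kappa))=\chi(\mathcal O_X)
 -\sum_P\frac{|a_P|(N_P-|a_P|)}{2N_P}.
$$
Hence $c_2(\mathcal E)=(u-v)/2$.

A rank two bundle on $\PP$ with $c_1^2>4c_2$ is not semistable
(Schwarzenberger's inequality, see~\cite{OSS}). So, if $u-v<m^2/2$,
then $\mathcal E(d)$ has a nonzero section for some $d<m/2$. Take the
least such~$d$. The section has isolated zeros, whence
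$c_2(\mathcal E)-md+d^2\ge0$. It defines an effective divisor
$D\sim\kappa+dh$, and $d>0$ because $\kappa\ne0$. By the minimality
of~$d$, the divisor $D$ contains no pull-back of a plane curve. It does
not contain $R$ either, as $d<m$. Thus $D$ is admissible. The last
inequalities follow from $|a_P|\le c_P(D)$ and~\eqref{eq.R}.
\end{proof}

\begin{corollary}\label{cor.uv}
For $\kappa\ne0$, the number $v$ is a positive integer,
$u-v\ge2m-2$, and $2m^2v\le u^2$. Besides, $\sum_PN_P\ge2m^2$.
\end{corollary}

\begin{proof}
The third assertion can be rewritten as $u-v\ge2y(m-y)$ for $y=u/2m$,
and the second one is the same inequality for $y=1$. Both are obvious
if $u-v\ge m^2/2$. Otherwise they follow from the lemma, as
$y\le d<m/2$. In particular, $u>0$ and $v>0$. Finally,
$u^2\le v\sum N_P$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Recovering the equation}

\begin{lemma}\label{lem.equation}
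Let $\Delta_1,\Delta_2,\Delta_3$ be effective $\Q$-divisors with
$\Delta_i\cdot h=1$, such that no two of the six divisors $\Delta_i$,
$\sigma\Delta_i$ have a common component. Assume that, for some
$0<s<m$, the three divisors
$$
\Theta_i=(m-s)\Delta_i+s\Delta_{i+1}+m\,\sigma\Delta_{i+2}
$$
are integral and linearly equivalent to~$mh$. Then
$F=\Phi(a_1,a_2,a_3)$, where $a_i$ is a form with divisor
$(m-s)\rho_*\Delta_i+s\rho_*\Delta_{i-1}$.
\end{lemma}

\begin{proof}
As $\Theta_i\ne\sigma\Theta_i$, the divisor $\Theta_i$ is cut out by
$g_i+w$ for some form $g_i$ of degree~$m$. One has
$$
\Theta_i+\Theta_{i+1}=\sigma\Theta_{i+2}
 +\rho^*\bigl((m-s)\rho_*\Delta_i+s\rho_*\Delta_{i-1}\bigr).
$$
Hence $(g_i+w)(g_{i+1}+w)=2a_i(w-g_{i+2})$, with $a_i$ as in the
statement. Comparing the coefficients of $w$ and~$1$, we get
$g_i+g_{i+1}=2a_i$ and
$F=-(g_1g_2+g_2g_3+g_3g_1)=\Phi(a_1,a_2,a_3)$.
\end{proof}

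\subsection{Proof of Theorem~\ref{th.three}}\label{proof.three}
Put $\nu=\sum N_P/p$. Since $\nu(p-1)\le\mu$, either hypothesis implies
$\nu\le3$. For $\kappa\ne0$, list the nonzero integers $pa_P/N_P$, each
repeated $N_P/p$ times, as $b_1,\dots,b_\nu$. Then $u=\sum|b_i|$ and
$pv=\sum b_i^2$. As $p$ is a prime, we can choose $\kappa$ so that
$b_1=1$. By Corollary~\ref{cor.uv}, either $v=1$ and $u\ge2m-1$, or
$u\ge2m$. In particular, $\nu\ne1$.

Let $\nu=2$, so that $pv=1+(u-1)^2$. If $v=1$, then $p\ge1+4(m-1)^2$.
If $u\ge2m$, then
$$
p\ge2m^2\,\frac{1+(u-1)^2}{u^2}\ge2m^2-2m+1 .
$$
In both cases $\mu\ge4m(m-1)$, contrary to~\eqref{eq.mu}.

Thus $\nu=3$, and~\eqref{eq.mu} gives $p\le q_m$. Now
$pv\ge1+(u-1)^2/2$. If $v=1$, then $p\ge1+2(m-1)^2>q_m$. Therefore
$v\ge2$, $u\ge2m$, and
$$
p\ge m^2\,\frac{2+(u-1)^2}{u^2}.
$$
The right hand side increases with~$u$ and equals $q_m-\frac14$ at
$u=2m$. Hence $p=q_m$.

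From now on, let $m\ge4$. Then the right hand side exceeds $q_m$ at
$u=2m+1$, since this amounts to $m^2>3m+1$. Thus $u=2m$ and $v=2$,
which gives $\{|b_2|,|b_3|\}=\{m-1,m\}$. The three numbers $|b_i|$ are
distinct, so there are three essential points $P_1,P_2,P_3$, all of
type~$\bA_{p-1}$. Up to signs, the local classes of $\kappa$ and
$m\kappa$ are
$$
(1,m-1,m)\quad\text{and}\quad(m,1,m-1).
$$
Lemma~\ref{lem.unstable} gives admissible divisors $D_1$, $D_2$ with
$d=1$. Their contacts are exactly these two vectors, and their proper
transforms are disjoint from~$\tilde R$.

The conics $\rho_*D_1$ and $\rho_*D_2$ have a common component, as
otherwise~\eqref{eq.Bezout} would give $m+1\le4$. They are distinct,
because the contacts differ. Hence each of them is a pair of lines. The
two lines are distinct, since one of the contacts equals~$1$, and each
has total contact~$m$. So the components of $D_1$ have contacts
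$$
(1,j,m-1-j)\quad\text{and}\quad(0,m-1-j,j+1),
$$
and~\eqref{eq.Bezout} leaves only $j=0$ and $j=m-1$. The same holds
for~$D_2$ after a cyclic shift of the entries. A common line is
possible only if $j=0$ for both conics. Thus the lines are the sides
$P_iP_{i+1}$ of a triangle, and $P_iP_{i+1}$ has contact $m-1$ at $P_i$
and $1$ at~$P_{i+1}$.

Replacing $D_2$ with $\sigma D_2$ if necessary, choose the lifts
$\Delta_i$ of $P_iP_{i+1}$ so that $D_1=\Delta_2+\sigma\Delta_3$ and
$D_2=\Delta_1+\sigma\Delta_3$. Then all differences $\Delta_i-\Delta_j$
have classes in~$K$. Being smooth, each lift has a single index at each
of its two points. We claim that the indices of $\Delta_i$ and
$\Delta_{i-1}$ at $P_i$ have opposite signs. Indeed, otherwise the
class $\Delta_i-\Delta_{i-1}$ would have $u=(m-2)+1+(m-1)$, which is
less than $2m-1$.

It follows that the local class of $\sum t_j\Delta_j$ at $P_i$ is
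$\pm((m-1)t_i-t_{i-1})$. For $t=(m-1,1,-m)$, these numbers are $\pm p$,
$0$, $\pm p$. By Corollary~\ref{cor.uv}, $\sum t_j\Delta_j\sim0$, and
the same is true for the cyclic shifts of~$t$. Lemma~\ref{lem.equation}
with $s=1$ now gives~\eqref{eq.Bn}, after rescaling the coordinates.
\qed

\subsection{Theorem~\ref{th.large}: the plane of relations}\label{s.plane}
It suffices to consider a sequence of $\DG{2p}$-curves with
$p\log m/m^2\to\infty$ and to prove the conclusion for all but finitely
many of them. By~\eqref{eq.mu}, we have $m\to\infty$ and
$p=m^{2-o(1)}$, the number $k$ of essential points is $o(\log m)$, and
\begin{equation}\label{eq.total}
\sum_PN_P\le3m^2 .
\end{equation}
All estimates below are uniform in~$P$. The letter $\eps$ denotes
various quantities bounded by $m^{-1+o(1)}$.

Let $\Lambda$ be the group of divisors $A=D-\sigma D$, where
$D\sim\kappa+dh$ for some $\kappa\in K$ and $d\in\Z$. Invariant
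divisors have classes in~$\Z h$. Hence $A\mapsto\kappa(A):=\kappa$ is a
well defined homomorphism, and one can take for $D$ the positive part
$A^+$ of~$A$, which is admissible. Let $\lambda_C(A)$ be the
coefficient of a curve $C$ in~$A$, and put $f_C=\delta_C\lambda_C$.
Then
$$
\|A\|:=A^+\cdot h=\sum_C|f_C(A)|
$$
is a norm on $\Lambda\otimes\R$; the sum includes one curve from each
pair $\{C,\sigma C\}$. It has the following two properties.
\begin{itemize}
\item[(a)] If $A\ne0$ and $\kappa(A)=0$, then $\|A\|\ge2m$. Indeed, for
$d<m$ all divisors in $|dh|$ are invariant.
\item[(b)] If $u(\kappa)<m^2/2$, then $\kappa=\kappa(A)$ for some $A$
with $\|A\|\le2u(\kappa)/m$. This follows from
Lemma~\ref{lem.unstable}.
\end{itemize}

Let $V$ be the real span of some elements $A_1,\dots,A_r\in\Lambda$
with $\delta:=\sum\|A_i\|<m/2$. Let $\CC$ consist of one curve from
each pair $\{C,\sigma C\}$ in their supports, so that
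$\sum_{\CC}\delta_C\le\delta$. Assign each essential point $P$ to one
curve $C\in\CC$ with maximal contact~$c_P(C)$. Denote by $\CP_C$ the
set of points assigned to~$C$, and let $W_C=\sum_{P\in\CP_C}N_P$.
Finally, let $\|\cdot\|_*$ be the dual norm on~$V^*$.

\begin{lemma}\label{lem.key}
For each $C\in\CC$, one has
$$
\sum_{P\notin\CP_C}c_P(C)\le\delta_C\delta,\qquad
\sum_{P\in\CP_C}c_P(C)\ge\delta_C(m-2\delta),\qquad
\|f_C\|_*\le\frac{W_C}{2(m-2\delta)^2}.
$$
Consequently,
$$
\Omega:=\sum_{C\in\CC}\|f_C\|_*\le\frac{3m^2}{2(m-2\delta)^2}.
$$
\end{lemma}

\begin{proof}
The first inequality is obtained by summing~\eqref{eq.Bezout} over the
pairs $(C,C')$ with $C'\in\CC\sminus\{C\}$. Lemma~\ref{lem.comp},
applied to one of the divisors $(\pm A_i)^+$, gives
$\tilde C\cdot\tilde R\le\delta_C\delta$. The second inequality then
follows from~\eqref{eq.R}.

Now let $A\in\Lambda\cap V$ and $\lambda_C(A)>0$. By
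Lemma~\ref{lem.comp} and the Cauchy--Schwarz inequality,
$$
\frac12\,\delta_C\|A\|
 \ge\lambda_C(A)\sum_{P\in\CP_C}\frac{c_P(C)^2}{N_P}
 \ge\lambda_C(A)\,\frac{\delta_C^2(m-2\delta)^2}{W_C}.
$$
This proves the third inequality. The last one follows
from~\eqref{eq.total}.
\end{proof}

\begin{lemma}\label{lem.rank}
The elements of $\Lambda$ of norm at most $m/100$ span a plane~$V$.
This plane is spanned by two elements $A_1,A_2\in\Lambda$ of norm
$m^{o(1)}$.
\end{lemma}

\begin{proof}
In the setting of Lemma~\ref{lem.key}, one has $\dim V\le\Omega^2$.
This is a standard estimate from the theory of summing norms, and we
recall the proof. Put $\omega_C=\|f_C\|_*$ and
$Q=\sum f_C^2/\omega_C$. Then $\|A\|^2\le\Omega\,Q(A)$, so the squared
length of $f_C$ with respect to the Euclidean structure $Q$ is at most
$\omega_C^2\Omega$. Taking the trace of~$Q$, we get
$\dim V\le\sum\omega_C\Omega=\Omega^2$.

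Three independent elements of norm at most $m/100$ would give
$\sqrt3\le\Omega\le\frac32(0.94)^{-2}<1.7$. Hence the span has
dimension at most two.

Map $K$ to $(\R/\Z)^k$ by $\kappa\mapsto(a_P/N_P)$, and cut this torus
into $600^k$ equal cubes. Taking differences within the fullest cube,
we find at least $p/600^k=m^{2-o(1)}$ classes with $u\le m^2/200$.
By~(b), there are at least as many elements of $\Lambda$ of norm at
most $m/100$. A line contains fewer than $m$ of them, so the span is a
plane. Let $2\le\tau_1\le\tau_2\le m/100$ be the successive minima of
$\Lambda\cap V$. The number of these elements is
$O(m^2/\tau_1\tau_2)$, whence $\tau_2=m^{o(1)}$.
\end{proof}

From now on, $V$, $A_1$, $A_2$ are as in Lemma~\ref{lem.rank}, so that
$\delta=m^{o(1)}$.

\subsection{Theorem~\ref{th.large}: the hexagon}
We use the following theorem, which goes back to Go\l\k{a}b~\cite{Go};
see~\cite{Sa} for an account that includes the case of equality.
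\emph{The length of the unit circle of a normed plane, measured in the
same norm, is at least~$6$, and it equals $6$ only if this circle is an
affinely regular hexagon.}

\begin{lemma}\label{lem.hexagon}
The unit disk $\CZ$ of $V^*$ is an affinely regular hexagon.
\end{lemma}

\begin{proof}
The polygon $\CZ$ is the Minkowski sum of the segments $[-f_C,f_C]$. Its
perimeter is $4\Omega\le6+\eps$. In the coordinates $(f(A_1),f(A_2))$,
its vertices are integral and bounded by~$\delta$. The norm
$\|\cdot\|_*$ is the maximum of the linear functionals $\ell$ equal to
$1$ on a side of~$\CZ$. These functionals are rational, of height
$\delta^{O(1)}$.

Pick a vertex $y_1$ and a point
$y_2\in\partial\CZ\cap(y_1+\partial\CZ)$. The intersection is a nonempty
union of points and segments, and we take for $y_2$ an isolated point or
an endpoint. Then $y_2$ is rational, of height $\delta^{O(1)}$. The
points $\pm y_1$, $\pm y_2$, $\pm(y_2-y_1)$ divide $\partial\CZ$ into
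six arcs, whose chords have norm~$1$. For each arc, choose a functional
$\ell$ as above taking value $1$ on its chord. The length of the arc is
$$
1+\sum_z\bigl(\|z\|_*-\ell(z)\bigr),
$$
where $z$ runs over the edge vectors of the arc. Each term of the sum is
a nonnegative rational number with denominator $m^{o(1)}$, and it is at
most~$\eps$. Hence all terms vanish, and the perimeter is exactly~$6$.
\end{proof}

Accordingly, $\CC$ splits into three sets $\CC_i$, the functionals
$f_C$ within each set being proportional. Replacing some curves $C$ with
$\sigma C$, we can assume that the proportionality coefficients are
positive and that the functionals $t_i=\sum_{C\in\CC_i}f_C$ satisfy
$t_1+t_2+t_3=0$. Note that $\|t_i\|_*=1/2$. For $C\in\CC_i$, write
$\lambda_C=\gamma_Ct_i$ with $\gamma_C>0$, and put
$\Delta_i=\sum_{C\in\CC_i}\gamma_CC$. Then $\Delta_i\cdot h=1$, and $V$
consists of the divisors
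$$
A(t)=\sum_it_i(\Delta_i-\sigma\Delta_i),\qquad t_1+t_2+t_3=0,
$$
with $\|A(t)\|=\sum|t_i|$. We identify $A(t)$ with~$t$. Then
$\Lambda\cap V$ is a sublattice of
$\Z^3_0=\{t\in\Z^3\mid\sum t_i=0\}$, of index $L=O(\delta^2)=m^{o(1)}$.
In particular, the divisors $L(\Delta_j+\sigma\Delta_i)$, $i\ne j$, are
integral and admissible. Thus $\Delta_j+\sigma\Delta_i$ is numerically
equivalent to~$h$. Put $\CP_i=\bigcup_{C\in\CC_i}\CP_C$.

\begin{lemma}\label{lem.local}
Let $i\ne j$. At each essential point, all indices of
$\Delta_j+\sigma\Delta_i$ have sign opposite to that of every index
of~$\Delta_i$. Furthermore,
\begin{equation}\label{eq.one}
\sum_P\frac{c_P(\Delta_i)\,c_P(\Delta_j+\sigma\Delta_i)}{N_P}=1,
\end{equation}
and for $P\in\CP_i$ one has
\begin{equation}\label{eq.approx}
\frac{c_P(\Delta_i)}{N_P}=\frac{1+o(1)}m,\qquad
\frac{c_P(\Delta_j)}{N_P}=\frac{o(1)}m .
\end{equation}
\end{lemma}

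\begin{proof}
Let $W_i=\sum_{P\in\CP_i}N_P$. Lemma~\ref{lem.key} gives
$W_i\ge(m-2\delta)^2$ for each~$i$, so $W_i\le m^2(1+\eps)$
by~\eqref{eq.total}. The same lemma gives
$\sum_{P\in\CP_i}c_P(\Delta_i)\ge m-2\delta$. Hence
$$
S_i:=\sum_{P\in\CP_i}\frac{c_P(\Delta_i)^2}{N_P}
 \ge\frac{(m-2\delta)^2}{W_i}\ge1-\eps .
$$

Apply~\eqref{eq.int} to $\Delta_i\cdot(\Delta_j+\sigma\Delta_i)=1$. The
middle sum is at least~$S_i$, so each of the other terms is at
most~$\eps$. The first term lies in $L^{-2}\Z$, and therefore vanishes.
All indices involved are bounded by $m\delta=o(p)$. Thus a pair of
indices of the same sign would contribute at least $1/(2L^2)$ to the
last sum, which is impossible. This proves the assertion on the signs
and~\eqref{eq.one}. It also shows that $S_i\le1$.

Next,
$$
\sum_{P\in\CP_i}N_P\Bigl(\frac{c_P(\Delta_i)}{N_P}-\frac1m\Bigr)^2
 \le S_i-\frac{2(m-2\delta)}m+\frac{W_i}{m^2}\le\eps .
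$$
As $N_P\ge m^{2-o(1)}$, this gives the first estimate
in~\eqref{eq.approx}. The second one holds because
$c_P(\Delta_j)\le\delta$, by Lemma~\ref{lem.key}.
\end{proof}

\subsection{Proof of Theorem~\ref{th.large}}\label{proof.large}
For $t\in\Lambda\cap V$, put $D=A(t)^+$ and
$\theta_P(t)=\sum_aaD_a/N_P$. Modulo~$\Z$, this is the number $a_P/N_P$
attached to the class~$\kappa(t)$. By Lemma~\ref{lem.local},
\begin{equation}\label{eq.theta}
\theta_P(t)=\pm t_i/m+o(1)\qquad
 \text{for $P\in\CP_i$ and $\|t\|=O(m)$.}
\end{equation}

Take $t^0=L\lfloor m/L\rfloor(1,0,-1)\in\Lambda$. By~\eqref{eq.theta}
and~\eqref{eq.total}, its class has $u=o(m^2)$. By~(b), this class is
also represented by an element of norm~$o(m)$, which lies in $V$ by
Lemma~\ref{lem.rank}. Subtracting this element from~$t^0$, and then
repeating the argument cyclically, we obtain three vectors
$t^{(i)}\in\Lambda\cap V$ with $\kappa(t^{(i)})=0$ and
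$$
\bigl(t^{(i)}_i,t^{(i)}_{i+1},t^{(i)}_{i+2}\bigr)=(m,0,-m)+o(m).
$$
Their sum has norm $o(m)$, so it vanishes by~(a).

We claim that each of these vectors $t$ has norm exactly~$2m$. The
numbers $\theta_P(t)$ are integers, so $|\theta_P(t)|\le1$
by~\eqref{eq.theta}. Up to sign and order of the coordinates, we have
$t_1,t_2\ge0$, and then
$$
D=A(t)^+=t_1(\Delta_1+\sigma\Delta_3)+t_2(\Delta_2+\sigma\Delta_3).
$$
If $c_P(\Delta_3)>0$, all indices of $D$ at $P$ have the same sign, and
thus $c_P(D)/N_P=|\theta_P(t)|\le1$. By~\eqref{eq.one}
and~\eqref{eq.R},
$$
t_1+t_2=\sum_P\frac{c_P(\Delta_3)c_P(D)}{N_P}
 \le\sum_Pc_P(\Delta_3)\le m .
$$
Together with~(a), this proves the claim.

Write $s^\pm=\max(\pm s,0)$. By the claim,
$$
\bigl(t^{(i)}_i,t^{(i)}_{i+1},t^{(i)}_{i+2}\bigr)
 =(m-s_i^+,\ s_i,\ -m+s_i^-)
$$
for some integers $s_i=o(m)$. The vanishing of $\sum t^{(i)}$ means that
$s_{i-1}=s_i^+-s_{i+1}^-$ for all~$i$. Two of the numbers $s_i$ are both
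nonnegative or both nonpositive. The equations show that the third one
has the same property, and then that $s_1=s_2=s_3=:s$. Reversing the
cyclic order and the signs of the vectors if necessary, we assume that
$s\ge0$.

If $s=0$, the kernel of $\kappa$ contains $m\Z^3_0$, so that
$m\kappa(A_1)=0$. This is impossible, since $p>m$ and $\kappa(A_1)\ne0$
by~(a). Thus $s>0$, and Lemma~\ref{lem.equation} applies to the divisors
$\Theta_i=A(t^{(i)})^+$. Let $\varphi_i$ be a form of degree $s$ with
divisor $s\rho_*\Delta_i$, and put $n=m/s\in\Q$. The forms $\varphi_i$
are pairwise coprime, $n\to\infty$, and
$$
F=\Phi(a_1,a_2,a_3),\qquad
\operatorname{div}a_i=(n-1)\operatorname{div}\varphi_i
 +\operatorname{div}\varphi_{i-1}.
$$

Consider a common zero of $\varphi_i$ and~$\varphi_{i-1}$. At this
point, $a_i$ and $a_{i-1}$ have order at least two, and $a_{i+1}$
vanishes. Since $B$ has no points of multiplicity greater than three,
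$a_{i+1}$ has order one. Hence $\varphi_{i+1}$ does not vanish there,
and $\varphi_i$ has order one. It follows that
$\varphi=(\varphi_1:\varphi_2:\varphi_3)$ is a morphism. Since common
zeros of two forms do exist, each $\varphi_i$ has a simple factor. The
multiplicity of this factor in $a_i$ is $n-1$, so $n$ is an integer.
After rescaling the forms~$\varphi_i$, we get $B=\varphi^*B_n$ with
$e=s$.

Finally, the simple factors show that $\Lambda\cap V\subset s\Z^3_0$.
The vectors $t^{(1)}=s(n-1,1,-n)$ and $t^{(2)}=s(-n,n-1,1)$ span a
sublattice of index $q_n$ in~$s\Z^3_0$. As $\kappa$ vanishes on this
sublattice but not on $\Lambda\cap V$, we conclude that $p\mid q_n$.
\qed

\section{The fundamental group}\label{S.group}

\subsection{Calculation of the group of $B_n$}
Fix $n\ge3$ and put $q=q_n$, $\pi_n=\pi_1(\PP\sminus B_n)$. The
commutator subgroup of a group $G$ is denoted by~$G'$.

\begin{lemma}\label{lem.group}
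The group $\pi_n$ maps onto~$\DG{2q}$, and $\pi_n'$ has order at
most~$q$.
\end{lemma}

\begin{proof}
The form $\Phi$ is the discriminant of the quadratic polynomial
$a_1(1-z)+a_2z+a_3z(z-1)$. Hence the complement of the conic $\Phi=0$ in
the torus $T=\{a_1a_2a_3\ne0\}$ is the space of unordered pairs of
distinct points of $M=\C\sminus\{0,1\}$. The lines $a_1=0$, $a_2=0$, and
$a_3=0$ correspond to one of the points being $0$, $1$, and~$\infty$,
respectively.

Let $\Gamma$ be the fundamental group of this space, based at a pair
$0<z_1<z_2<1$. It is the subgroup of the braid group on the four points
$0,z_1,z_2,1$ generated by $\beta=\sigma_1^2$, $\alpha=\sigma_2$, and
$\gamma=\sigma_3^2$, where $\sigma_i$ are the Artin generators. Here
$\beta$ moves $z_1$ about~$0$, $\gamma$ moves $z_2$ about~$1$, and
$\alpha$ is a meridian of the conic. One has
$(\alpha\beta)^2=(\beta\alpha)^2$. The loops moving $z_1$ and $z_2$
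about $\infty$ are $(\alpha\gamma\alpha\beta)^{-1}$ and
$(\alpha\beta\alpha\gamma)^{-1}$, respectively.

The monomial map in~\eqref{eq.Bn} is an isogeny of tori. It identifies
$\pi_1(T\sminus B_n)$ with a normal subgroup of $\Gamma$ that contains
$\alpha$ and has abelian quotient. Along the line $x_i=0$, the forms
$a_i$ and $a_{i+1}$ vanish to orders $n-1$ and~$1$. Thus, patching in
the three lines imposes the relations
\begin{equation}\label{eq.rel}
\beta^{n-1}\gamma=1,\qquad
\gamma^{n-1}=\alpha\gamma\alpha\beta,\qquad
\beta=(\alpha\beta\alpha\gamma)^{n-1}.
\end{equation}
The deck translations extend to $\PP\sminus B_n$, so the kernel of
$\pi_1(T\sminus B_n)\to\pi_n$ is normal in~$\Gamma$. Therefore, if
$\bar\Gamma$ is the quotient of $\Gamma$ by~\eqref{eq.rel}, then
$\bar\Gamma'\subset\pi_n\subset\bar\Gamma$.

The first relation eliminates~$\gamma$. Hence $\bar\Gamma$ is generated
by $\beta$ and $\iota=\alpha\beta$, and $\zeta=\iota^2$ is central. Put
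$\bar\beta=\iota\beta\iota^{-1}$. Then
$\alpha\gamma\alpha\beta=\zeta\bar\beta^{-n}$ and
$\alpha\beta\alpha\gamma=\zeta\beta^{-n}$, and the other two relations
become
$$
\bar\beta^{\,n}=\zeta\beta^{(n-1)^2},\qquad\beta^q=\zeta^{n-1}.
$$
Conjugating the latter, we get $\bar\beta^{\,q}=\zeta^{n-1}$. Since $n$
and $q$ are coprime, $\bar\beta$ lies in the abelian group
$\langle\beta,\zeta\rangle$. It follows that $\bar\Gamma'$ is generated
by $\bar\beta\beta^{-1}$, and $(\bar\beta\beta^{-1})^q=1$. This bounds
the order of~$\pi_n'$.

Forgetting that the two points are distinct, we obtain homomorphisms
$$
\Gamma\to\pi_1(M)\wr\Z_2\to H_1(M)\rtimes\{\pm1\},
$$
where the second map takes a pair of loops to the difference of their
classes. Send the loops about $0$, $1$, $\infty$ to $1$, $n-1$, $-n$
in~$\Z_q$. In the resulting homomorphism $\Gamma\to\DG{2q}$, the element
$\alpha$ goes to a reflection and $\beta$ to a generator of~$\Z_q$. The
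three relations~\eqref{eq.rel} turn into the congruences
$$
(n-1)-(n-1)\equiv0,\qquad-(n-1)^2\equiv n,\qquad1\equiv-n(n-1),
$$
which hold modulo~$q$. Thus $\bar\Gamma$ maps onto~$\DG{2q}$. So does
$\pi_n$, as it contains $\alpha$ and~$\bar\Gamma'$.
\end{proof}

\subsection{The group of a pull-back}
Let $U_e$ be the set of morphisms $\varphi\colon\PP\to\PP$, given by
forms of degree~$e$, that are unramified at all singular points
of~$\varphi^*B_n$. This set is Zariski open in the space of triples of
forms, hence connected. The curves $\varphi^*B_n$, $\varphi\in U_e$,
form an equisingular family with the set of singularities
$3e^2\bA_{q-1}$. They are irreducible, since all their singular points
are unibranch. The following passage to pull-backs is of a standard
kind, cf.\ the references in~\cite{Sh}.

\begin{proposition}\label{prop.group}
For $\varphi\in U_e$, one has
$\pi_1(\PP\sminus\varphi^*B_n)\cong G_{q,en}$.
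\end{proposition}

\begin{proof}
We can take for $\varphi$ the $(\Z_e\times\Z_e)$-covering ramified at
three lines in general position with respect to~$B_n$. Let $\Pi$ be the
group of the union of $B_n$ and these lines. By~\cite{OS}, if two affine
curves of degrees $d_1$, $d_2$ meet at $d_1d_2$ distinct points, the
group of their union is the product of their groups. Hence the meridians
of the three lines are central in~$\Pi$. The subgroup generated by them
is the kernel of $\Pi\to\pi_n$, and it embeds into $\Pi/\Pi'$. Therefore
$\Pi'\cong\pi_n'$.

The group $\pi=\pi_1(\PP\sminus\varphi^*B_n)$ is a quotient of the
kernel of $\Pi\to\Z_e\times\Z_e$. This kernel contains all meridians
of~$B_n$. Thus $\pi'$ has order at most~$q$, and $\pi$ maps onto $\pi_n$
and onto~$\DG{2q}$. It follows that $\pi'\cong\Z_q$ and that a meridian
$\alpha$ acts on $\pi'$ by inversion. Now $\pi/\pi'=\Z_{2en}$ is
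generated by~$\alpha$. The element $\alpha^{2en}\in\pi'$ is fixed by the
inversion, so it is trivial, as $q$ is odd.
\end{proof}

\subsection{Proof of Theorems~\ref{th.main} and~\ref{th.second}}\label{proof.main}
We start with Theorem~\ref{th.main}. If $k\le3$, then $p=q_m$ by
Theorem~\ref{th.three}. For $m\ge4$ the curve is~$B_m$. For $m=3$ it is
equisingular deformation equivalent to~$B_3$, since the
$\DG{14}$-sextics without nodes form a single family, with the set of
singularities $3\bA_6$, see~\cite{D1}. In both cases,
Proposition~\ref{prop.group} applies with $e=1$.

Now let $4\le k\le c_0\log m$, with $c_0$ small; in particular, $m$ is
large. Corollary~\ref{cor.uv} gives $p\ge2m^2/k$. So, if
$c_0\le2/C_0$, Theorem~\ref{th.large} shows that $B=\varphi^*B_n$ with
$p\mid q_n$. Note that $e^2=m^2/n^2\le m^2/p\le k/2$.

Near a vertex, $B_n$ is given by $\xi^2=y^{q_n}$ in suitable local
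coordinates. Consider a point over this vertex, and let $j$ be the local
degree of~$\varphi$. Since $B$ has multiplicity at most three,
$\xi\circ\varphi$ has order one, and $y\circ\varphi$ has order $j$ on
the curve $\xi\circ\varphi=0$. Hence the singular point of $B$ is of
type $\bA_{jq_n-1}$. By the hypothesis, $j=1$ and $q_n=p$. The $3e^2$
points thus obtained have total Milnor number $3m^2-3me$.
By~\eqref{eq.mu}, any other singular point would have Milnor number at
most $3m(e-1)+1$, which is less than $p-1$. So there are no other
singular points, $\varphi\in U_e$, and Proposition~\ref{prop.group}
completes the proof.

Consider Theorem~\ref{th.second}(1). If $4p>3m^2-3m+5$, we use
Theorem~\ref{th.three}. For $m=3$ it gives $p=7$, and the group is known
from~\cite{DO,D3}; for $m\ge4$ the curve is~$B_m$. If $4p\ge m^2$ and
$m$ is large, Theorem~\ref{th.large} applies. Then $m^2/4\le p<n^2$
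forces $e=1$, and the curve is again~$B_m$. Its group is given by
Proposition~\ref{prop.group}.

In Theorem~\ref{th.second}(2), the necessity follows from
Theorem~\ref{th.large}. The sufficiency follows from
Proposition~\ref{prop.group}, since $G_{q_n,m}$ maps onto $\DG{2p}$
whenever $p\mid q_n$.
\qed

\end{document}
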